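\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}

\newcommand{\U}{\mathsf{U}}
\newcommand{\Lt}{\mathsf{Level}_{<}}
\newcommand{\all}[2]{\forall\,#1{<}#2.\;}
\newcommand{\lamL}[2]{\lambda\,#1{<}#2.\;}
\newcommand{\funT}[2]{\Pi\,#1{:}#2.\;}
\newcommand{\lam}[2]{\lambda\,#1{:}#2.\;}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\Pow}{\mathsf{Pow}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\tin}{\mathsf{in}}
\newcommand{\tout}{\mathsf{out}}
\newcommand{\tcopy}{\mathsf{copy}}
\newcommand{\tcast}{\mathsf{cast}}
\newcommand{\tstep}{\mathsf{step}}
\newcommand{\trec}{\mathsf{rec}}
\newcommand{\tbody}{\mathsf{body}}
\newcommand{\tkeep}{\mathsf{keep}}
\newcommand{\tinc}{\mathsf{inc}}
\newcommand{\tdec}{\mathsf{dec}}
\newcommand{\tzero}{\mathsf{zero}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\dn}{{\downarrow}}
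\newcommand{\Dn}{{\Downarrow}}
\newcommand{\reds}{\rhd^{*}}

\title{Failure of Normalization in Predicative Type Theory\\
  with Bounded Universe Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Well-founded recursion on universe levels is definable from bounded
  quantification over levels alone. The definition contains a
  self-application like that of Abel and Coquand, with Hurkens' paradox supplying
  the casts. It yields a closed term without normal form and, when levels
  are first-class, makes type checking undecidable. This answers in the
  negative two questions left open by Chan and Weirich \cite{CW25}.
\end{abstract}

\section*{Introduction}

Dependent type theory with cumulative universes $\U\,k$ and \emph{bounded}
quantification over universe levels has well-typed terms without a normal
form, although it is predicative and has no recursion operator. The cause
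is the formation rule
\[
  \frac{j<k \;\vdash\; B : \U\,j}{\all jk B \;:\; \U\,k}
\]
which places a product over all universes below $k$ in the universe $k$.
From it we define, for any level $c$, a term of type
\[
  \funT A {(\all kc \U\,k)}
  \bigl(\all kc (\all jk A\,j) \to A\,k\bigr) \to \all kc A\,k
\]
that unfolds like well-founded recursion, and keeps unfolding under binders.

Chan and Weirich \cite{CW25} introduced TTBFL, a type theory with bounded
first-class levels, and proved subject reduction, consistency and canonicity
for it. They left open whether it is normalizing and whether its type
checking is decidable. We show that it has neither property. Normalization
already fails for a closed term in which all levels are variables or
constants. There is no conflict with canonicity, which does not require
reduction under binders.

We take the idea of an unexamined hypothesis from the counterexample of Abel and Coquand \cite{AC20} to
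normalization for proof-irrelevant equality. It combines a hypothesis that
reduction never examines with a self-application $z\;\top\;z$, in which a
quantifier is instantiated with a type built from that same quantifier. Both
ingredients have predicative counterparts. A bound $j<k$ is a hypothesis
without any proof term, so no reduction can wait for it to come true. And a
type $V\,k$ that quantifies over \emph{families} of types below $k$ can be
instantiated with the family $V$ itself, cut off at $k$. We have no primitive
cast, so we build our casts as in Coquand's variation \cite{Coq23} of Hurkens'
paradox \cite{Hur95}.

\section*{Bounded Universe Levels}

Levels are terms, and $\Lt\,l$ is the type of levels below $l$. We write
$k<l$ for $k:\Lt\,l$, and $\all jk B$ and $\lamL jk b$ for product and
abstraction over $j:\Lt\,k$. Besides the usual rules for variables,
abstraction, application and conversion, we use the following ones, where
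the ambient context is omitted.
\begin{gather*}
  \frac{k<l}{\U\,k:\U\,l}
  \qquad\quad
  \frac{k<l}{\Lt\,k:\U\,k}
  \qquad\quad
  \frac{k<l}{\bot:\U\,k}
  \qquad\quad
  \frac{A:\U\,k \qquad x:A\vdash B:\U\,k}{\funT xA B:\U\,k}
  \\[1ex]
  \frac{j<k \qquad k<l}{j<l}\;(\text{transitivity})
  \qquad\quad
  \frac{A:\U\,k \qquad k<l}{A:\U\,l}\;(\text{cumulativity})
\end{gather*}
All of them hold in TTBFL. That theory also lets $\Lt\,k$ inhabit every
universe, and it has an eliminator for $\bot$, without a reduction rule. Its
level constants come from a well-founded order, of which we only need two
elements $c<c'$.

Conversion $\equiv$ is untyped $\beta$-equality, and $\rhd$ is one step of
weak head reduction. We rely on two standard facts. First, $\beta$-reduction
is confluent. Second, if a term is convertible to a variable, then its weak
head reduction terminates. The latter follows from the head normalization
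theorem \cite[8.3.11]{Bar84}, by erasing the domains of abstractions and
reading the term formers other than abstraction and application as free
variables.

A definition $t\;x_1\dots x_n=b$ stands for an iterated abstraction whose
domains are read off the declared type of $t$. For $t:\all jl B$ and $k<l$,
the \emph{restriction} of $t$ to $k$ is
\[
  t|_k \;=\; \lamL jk t\;j \quad:\quad \all jk B .
\]
It is well typed by transitivity, and $(t|_k)|_j\equiv t|_j$.

\section*{Counterexample to Normalization}

We abbreviate the types of families, of predicates, and of predicates on
predicates:
\[
  \Fam_k = \all jk \U\,j
  \qquad
  \Pow_k\,X = \all jk X\,j\to\U\,j
  \qquad
  \T_k\,X = \all jk \Pow_j\,X\to\U\,j
\]
Here $X:\Fam_l$, where $k<l$ or $k$ is $l$. All three types are in $\U\,k$,
since for $j<k$ both $\U\,j$ and its members are in $\U\,k$. Replacing $X$ by
$X|_k$ changes them only up to conversion. The following definitions are
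therefore well typed.
\[
\begin{array}{lcl}
  V & : & \Fam_c \\
  V\,k & = & \funT X {\Fam_k} (\all jk \T_j\,X\to X\,j)\to\T_k\,X
\\[1ex]
  \tin & : & \all kc \T_k\,V\to V\,k \\
  \tin\;k\;t\;X\;g\;j\;p & = &
    t\;j\;\bigl(\lamL ij \lam x{V\,i} p\;i\;(g\;i\;(x\;X|_i\;g|_i))\bigr)
\\[1ex]
  \tout & : & \all kc V\,k\to\T_k\,V \\
  \tout\;k\;x & = & x\;V|_k\;\tin|_k
\end{array}
\]
In $\tin$, the term $x\;X|_i\;g|_i$ has type $\T_i\,X$, which $g\;i$ maps to
$X\,i$, the domain of $p\;i$. In $\tout$, the quantifier of $V\,k$ is
instantiated with $V|_k$. This step takes the place of impredicativity.

Taking an element apart and putting it together again gives a copy at the
same level, or a cast to a lower one:
\[
\begin{array}{lcl}
  \tcopy & : & \all kc V\,k\to V\,k \\
  \tcopy\;k\;x & = & \tin\;k\;(\tout\;k\;x)
\end{array}
\qquad
\begin{array}{lcl}
  \tcast & : & \all kc \all ik V\,k\to V\,i \\
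  \tcast\;k\;i\;x & = & \tin\;i\;(\tout\;k\;x)|_i
\end{array}
\]
For $p:\Pow_l\,V$, where $j<l$ or $j$ is $l$, let
\[
  p\sh j \;=\; \lamL ij \lam x{V\,i} p\;i\;(\tcopy\;i\;x)
  \quad:\quad \Pow_j\,V .
\]
Then $(p|_j)\sh j\equiv p\sh j\equiv (p\sh k)|_j$. All we need to know about
$V$ is contained in four conversions:
\begin{align}
  \tout\;k\;(\tin\;k\;t) &\equiv \lamL jk \lam p{\Pow_j V} t\;j\;p\sh j
    \label{eq:outin}\\
  \tout\;k\;(\tcopy\;k\;x)\;j\;p &\equiv \tout\;k\;x\;j\;p\sh j
    \equiv \tout\;i\;(\tcast\;k\;i\;x)\;j\;p
    \label{eq:outcopy}\\
  \tcast\;k\;i\;(\tin\;k\;t) &\equiv \tcopy\;i\;(\tin\;i\;t|_i)
    \label{eq:castin}\\
  \tcast\;i\;j\;(\tcast\;k\;i\;x) &\equiv \tcopy\;j\;(\tcast\;k\;j\;x)
    \label{eq:castcast}
\end{align}
For \eqref{eq:outin}, substitute $V|_k$ for $X$ and $\tin|_k$ for $g$ in the
body of $\tin$. The argument of $p\;i$ then converts to
$\tin\;i\;(x\;V|_i\;\tin|_i)$, that is, to $\tcopy\;i\;x$. Both halves of
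\eqref{eq:outcopy} follow directly from \eqref{eq:outin}. So does
\eqref{eq:castin}, whose two sides convert to
$\tin\;i\;(\lamL ji \lam p{\Pow_j V} t\;j\;p\sh j)$. Finally,
\eqref{eq:castcast} is \eqref{eq:castin} applied to
$\tin\;i\;(\tout\;k\;x)|_i$.

Now fix a motive and a step function for the recursion:
\[
  A:\Fam_c
  \qquad\qquad
  f:\all kc (\all jk A\,j)\to A\,k
\]
We define a diagonal predicate $P$ and an element $w\;k$ of each $V\,k$. The
motive stands where a paradox would have $\bot$.
\[
\begin{array}{lcl}
  P & : & \Pow_c\,V \\
  P\;k\;x & = & \all mk \funT p{\Pow_m V}
     \bigl(\all jm p\;j\;(\tcast\;k\;j\;x)\bigr)\to\tout\;k\;x\;m\;p\to A\,m
\\[1ex]
  Q & : & \T_c\,V \\
  Q\;m\;p & = & \all km \funT x{V\,k}
     p\;k\;x\to\all jk \tout\;k\;x\;j\;p|_j\to A\,j
\\[1ex]
  w & : & \all kc V\,k \\
  w\;k & = & \tin\;k\;Q|_k
\end{array}
\]
The type $P\;k\;x$ is in $\U\,k$ because the body of its outer quantifier is
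in $\U\,m$. Likewise, $Q\;m\;p$ is in $\U\,m$ because the body of its outer
quantifier is in $\U\,k$. From \eqref{eq:outin} and \eqref{eq:castin} we get
\begin{equation}\label{eq:w}
  \tout\;k\;(w\;k)\;m\;p\equiv Q\;m\;p\sh m
  \qquad\qquad
  \tcast\;k\;j\;(w\;k)\equiv\tcopy\;j\;(w\;j).
\end{equation}

Proofs of $P$ and $Q$ can also be cast to lower levels. Given $z:P\;k\;x$ and
$i<k$, let
\[
  z\dn i \;=\; \lamL mi \lam p{\Pow_m V} z\;m\;p\sh m
  \quad:\quad P\;i\;(\tcast\;k\;i\;x).
\]
Indeed, by \eqref{eq:castcast} and \eqref{eq:outcopy}, the type required of
the body converts to
\[
  \bigl(\all jm p\;j\;(\tcopy\;j\;(\tcast\;k\;j\;x))\bigr)
  \to\tout\;k\;x\;m\;p\sh m\to A\,m,
\]
and so does the type of $z\;m\;p\sh m$. Given $u:Q\;m\;p$ and $i<m$, let
\[
  u\Dn i \;=\; \lamL ki \lam x{V\,k} u\;k\;(\tcopy\;k\;x)
  \quad:\quad Q\;i\;p\sh i .
\]
Here the required type of the body and, by \eqref{eq:outcopy}, its actual
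type both convert to
\[
  p\;k\;(\tcopy\;k\;x)\to\all jk \tout\;k\;x\;j\;p\sh j\to A\,j .
\]

With these casts we can write a self-application $\delta$. It instantiates a
proof $z$ of $P$ with the predicate $P$ and applies the result to $z$, cast to
all lower levels.
\[
\begin{array}{lcl}
  \delta & : & \all mc Q\;m\;P|_m \\
  \delta\;m\;k\;x\;z\;i & = & z\;i\;P|_i\;(\lamL ji z\dn j)
\\[1ex]
  \tstep & : & \all mc \funT p{\Pow_m V}
     \bigl(\all km p\;k\;(w\;k)\bigr)\to Q\;m\;p\to A\,m \\
  \tstep\;m\;p\;g\;u & = &
     f\;m\;\bigl(\lamL km f\;k\;(\lamL ik
        u\;k\;(w\;k)\;(g\;k)\;i\;(u\Dn i))\bigr)
\\[1ex]
  \omega & : & \all kc P\;k\;(w\;k) \\
  \omega\;k\;m\;p & = & \tstep\;m\;p\sh m
\\[1ex]
  \trec & : & \all mc A\,m \\
  \trec\;m & = & \tstep\;m\;P|_m\;\omega|_m\;(\delta\;m)
\end{array}
\]
In $\delta$, the argument $\lamL ji z\dn j$ has type
$\all ji P\;j\;(\tcast\;k\;j\;x)$, so the body has the required type
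$\tout\;k\;x\;i\;P|_i\to A\,i$. In $\tstep$, the function
$u\;k\;(w\;k)\;(g\;k)\;i$ maps $\tout\;k\;(w\;k)\;i\;p|_i$ to $A\,i$. By
\eqref{eq:w} its domain converts to $Q\;i\;p\sh i$, the type of $u\Dn i$. In
$\omega$, again by \eqref{eq:w}, the type required of the body converts to
\[
  \bigl(\all jm p\sh m\;j\;(w\;j)\bigr)\to Q\;m\;p\sh m\to A\,m,
\]
which is the type of $\tstep\;m\;p\sh m$. The typing of $\trec$ is immediate.
So \emph{induction on levels is derivable} for every motive $A:\Fam_c$.

It remains to see how $\trec$ computes. For this we ignore typing and let all
letters range over arbitrary terms. Call $z$ an \emph{$\omega$-term} if for
all $m,p$ there is $p'$ with $z\;m\;p\reds\tstep\;m\;p'$. Call $u$ a
\emph{$\delta$-term} if
$u\;k\;x\;z\;i\reds z\;i\;P|_i\;(\lamL ji z\dn j)$ for all $k,x,z,i$. By
definition, $\omega\;k$ is an $\omega$-term and $\delta\;m$ is a
$\delta$-term. The casts preserve these properties, since
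\[
  (z\dn j)\;m\;p\;\reds\; z\;m\;p\sh m
  \qquad\qquad
  (u\Dn j)\;k\;x\;\reds\; u\;k\;(\tcopy\;k\;x).
\]
Call a pair $(g,u)$ \emph{good} if every $g\;k$ is an $\omega$-term and $u$ is
a $\delta$-term. The pair $(\omega|_m,\;\delta\;m)$ is good. For a good pair,
the innermost body of $\tstep$ reduces to another call of $\tstep$:
\[
\begin{array}{lcl}
  \tbody(k,i)
  & = & u\;k\;(w\;k)\;(g\;k)\;i\;(u\Dn i) \\
  & \reds & g\;k\;i\;P|_i\;(\lamL ji (g\;k)\dn j)\;(u\Dn i) \\
  & \reds & \tstep\;i\;p'\;(\lamL ji (g\;k)\dn j)\;(u\Dn i)
\end{array}
\]
The last two arguments again form a good pair.

Let $\mathcal R_m$ be the set of terms that reduce by $\reds$, for some good
pair $(g,u)$, to one of
\[
  \tstep\;m\;p\;g\;u
  \qquad\text{or}\qquad
  f\;m\;(\lamL im \tbody(m,i)).
\]
Then $\trec\;m\in\mathcal R_m$, and for each $t\in\mathcal R_m$ there is $t'$
such that
\begin{equation}\label{eq:unfold}
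  t\;\reds\; f\;m\;(\lamL jm t')
  \qquad\text{and}\qquad
  t'[k/j]\in\mathcal R_k \ \text{ for all terms } k .
\end{equation}
For the first form, $t'[k/j]$ is $f\;k\;(\lamL ik \tbody(k,i))$, which is of
the second form. For the second form, $t'[k/j]$ is $\tbody(m,k)$, which we
have just reduced to the first form. Property \eqref{eq:unfold} is the
computation rule of well-founded recursion, except that the recursive call is
some member of $\mathcal R_j$ and need not be $\trec\;j$.

Let $A$ and $f$ be variables, and suppose that a term $t$ in some
$\mathcal R_m$ has a normal form. By confluence and \eqref{eq:unfold}, this
normal form is $f\;m'\;(\lam jB t'')$, where $t''$ is a normal form of
$t'\in\mathcal R_j$. Repeating the argument gives an infinite sequence of ever
smaller normal forms, which is impossible. Hence the closed, well-typed term
\[
  \lambda A\,f\,m.\;\trec\;m
\]
\emph{has no normal form}.

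This term never computes a level, so making levels second-class would not
exclude it. Nor does it depend on an absurd context. Reduction proceeds under
binders $m<c$, $k<m$, $i<k$, and so on, which never form a cycle. If $c$ is the
first infinite ordinal, every finite list of these binders can be instantiated
with numerals, while $A$ and $f$ can be instantiated with
$\lambda k.\,\bot\to\bot$ and $\lambda k\,r\,y.\,y$.

\section*{A Counterexample Using First-Class Levels}

When functions may return levels, divergence does not need reduction under
binders. Assume that below each level there is another one, and let the step
function move there:
\[
  h:\all kc \Lt\,k
  \qquad\qquad
  A\;k=\bot
  \qquad\qquad
  f\;k\;r=r\;(h\;k)
\]
With these choices, recursion refutes the assumption as soon as there is a
level below $c$.
\[
\begin{array}{lcl}
  \Omega & : & (\all kc \Lt\,k)\to\all mc \bot \\
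  \Omega\;h\;m & = & \trec\;m
\end{array}
\]
By \eqref{eq:unfold}, every $t\in\mathcal R_m$ satisfies
\[
  t\;\reds\; f\;m\;(\lamL jm t')\;\rhd^{+}\; t'[h\,m/j]
  \;\in\;\mathcal R_{h\,m},
\]
so the weak head reduction of $\Omega\;h\;m$ is infinite. In TTBFL, both $h$
and $m$ can be obtained from a single hypothesis of type $\bot$.

The term $\Omega$ also rules out an extension. Suppose that every level $k$
had a predecessor $\mathsf{pred}\;k<k$, as is natural for universes indexed by
the integers. Then $\Omega\;(\lamL kc \mathsf{pred}\;k)\;(\mathsf{pred}\;c)$
would be a closed proof of $\bot$.

\section*{Undecidability of Type Checking}

Under the hypothesis $h$ we can run a machine, descending by one level at each
step. We work in the context $h:\all kc \Lt\,k$, $m<c$, $o:\bot$. Take a
two-counter machine with instructions numbered $1,\dots,d$. It is undecidable
whether such a machine halts when started at instruction~$1$ with both
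counters zero \cite{Min67}.

Let $S$ be the type $\bot\to\dots\to\bot$ with $d$ arguments, and encode the
instruction number $q$ by the projection $\pi_q:S$. Counters are Church
numerals, and the motive is the type of functions on configurations:
\[
\begin{array}{lcl}
  N_k & = & \funT X{\U\,k} (X\to X)\to X\to X \\
  A\;k & = & S\to N_{h\,k}\to N_{h\,k}\to\bot
\end{array}
\]
Since $h\;k<k$, we have $N_{h\,k}:\U\,k$, and thus $A:\Fam_c$. For $k<c$,
cumulativity gives three operations of type $N_{h\,k}\to N_{h\,(h\,k)}$:
\[
\begin{array}{lcl}
  \tkeep\;a\;X\;s\;y & = & a\;X\;s\;y \\
  \tinc\;a\;X\;s\;y & = & s\;(a\;X\;s\;y) \\
  \tdec\;a\;X\;s\;y & = & a\;((X\to X)\to X)\;G\;Z\;(\lam xX x) \\
  && \text{where } G\;v\;t=t\;(v\;s) \text{ and } Z\;t=y
\end{array}
\]
The step function selects the code of the current instruction,
\[
  f\;k\;r\;\pi\;a\;b \;=\; \pi\;e_1\dots e_d .
\]
The term $e_q:\bot$ is given by the following table, where $r'$ abbreviates
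$r\;(h\;k)$. Instructions on the second counter are symmetric.
\[
\begin{array}{l@{\qquad}l}
  \text{halt} & o \\[.5ex]
  \text{increment and go to } q' &
    r'\;\pi_{q'}\;(\tinc\;a)\;(\tkeep\;b) \\[.5ex]
  \text{if positive, decrement and go to } q', &
    a\;\bot\;\bigl(\lam y\bot r'\;\pi_{q'}\;(\tdec\;a)\;(\tkeep\;b)\bigr) \\
  \quad\text{else go to } q'' &
    \phantom{a\;\bot\;}\bigl(r'\;\pi_{q''}\;(\tkeep\;a)\;(\tkeep\;b)\bigr)
\end{array}
\]

Say that a term $e$ \emph{counts to $0$ over $(s,y)$} if $e\reds y$, and that
it \emph{counts to $n+1$} if $e\reds s\;e'$ for some $e'$ that counts to $n$.
A term $a$ \emph{represents} $n$ if $a\;X\;s\;y$ counts to $n$ over $(s,y)$ for
all terms $X,s,y$. Thus $\tzero=\lambda X\,s\,y.\,y$ represents $0$. If $a$
represents $n$, then $\tkeep\;a$ represents $n$ and $\tinc\;a$ represents
$n+1$.

For $\tdec$, let $e$ count to $n$ over $(G,Z)$ and let $t$ be any term. If
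$n=0$, then $e\;t\reds y$. Otherwise $e\;t\reds t\;(e'\;s)$, where $e'$ counts
to $n-1$ over $(G,Z)$. Taking $s$ for $t$ shows, by induction on $n$, that
$e\;s$ counts to $n$ over $(s,y)$. Taking the identity for $t$ then shows that
$\tdec\;a$ represents $n-1$ whenever $a$ represents $n>0$.

We represent a configuration of the machine by any term $t\;\pi_q\;a\;b$ in
which $t\in\mathcal R_l$ for some $l$, the current instruction is $q$, and $a$
and $b$ represent the counters. By \eqref{eq:unfold},
\[
  t\;\pi_q\;a\;b
  \;\reds\; f\;l\;(\lamL jl t')\;\pi_q\;a\;b
  \;\rhd^{+}\; e_q[\,l/k,\;(\lamL jl t')/r\,].
\]
For a halting instruction the result is $o$. For a test, it reduces to the
appropriate branch, because the tested term represents the counter. So for
each instruction other than halt we reach a call of $r'$ on the next
instruction and counters. Now $r'$ has become $(\lamL jl t')\;(h\;l)$, which
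reduces to a member of $\mathcal R_{h\,l}$, and we obtain a representation of
the next configuration.

Consequently, the well-typed term
\[
  M \;=\; \trec\;m\;\pi_1\;\tzero\;\tzero \quad:\quad \bot
\]
reduces to $o$ if the machine halts, and has an infinite weak head reduction
otherwise. In the second case it is not convertible to a variable. Hence
$M\equiv o$ if and only if the machine halts, and \emph{conversion of
well-typed terms is undecidable}.

To pass to type checking, extend the context by $C:\bot\to\U\,m$ and
$y:C\;o$. If $M\equiv o$, then $y:C\;M$ by conversion. Conversely, a typing of
$y$ is derived by the variable rule followed by uses of conversion,
transitivity and cumulativity. The last two never apply, since by confluence
$C\;o$ is convertible neither to a type $\Lt\,k$ nor to a universe. So
$y:C\;M$ implies $C\;M\equiv C\;o$, and by confluence $M\equiv o$. Therefore
\emph{type checking in TTBFL is undecidable}, even for a fixed term in a fixed
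context.

\section*{Related Work and Conclusions}

The term $\delta$ resembles the self-application of Abel and Coquand
\cite{AC20}, who in turn build on Girard's operator $J$ \cite{Gir71}. Their
terms need an impredicative universe and a special reduction rule. Ours use
only $\beta$-reduction, in a predicative hierarchy.

If all levels are erased, $V$, $\tin$ and $\tout$ become Hurkens' paradoxical
universe \cite{Hur95}. The terms $P$, $Q$, $\tstep$, $\delta$, $\omega$ and
the two casts on proofs become those of Coquand's variation \cite{Coq23}, with
$f$ inserted as in a looping combinator \cite{CH94}. Our contribution is the
observation that this paradox can be stratified by descending levels, and that
it then proves a true induction principle. Indexing all objects by the levels
below the current one is borrowed from call-by-name forcing \cite{JLP16}. On
that reading, $\forall j{<}k$ is Nakano's modality \cite{Nak00} and $\trec$ is
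L\"ob's rule. There are also precedents in logic. Scott \cite{Sco74} derives
the well-foundedness of the stages of set theory by an argument in the style
of Russell's paradox, and Yablo \cite{Yab93} replaces self-reference by an
infinite chain.

In Kov\'acs' theory of first-class levels \cite{Kov22}, proofs of $k<l$ are
terms. One can then assume $k<k$ and replay Girard's paradox under that
assumption. In TTBFL a bound is fixed when a level is introduced, so this
assumption cannot be made. Our counterexample shows that avoiding such cycles
is not enough. Bezem, Coquand, Dybjer and Escard\'o \cite{BCDE23} keep products
over levels outside the universes. Danielsson, Favier and Kub\'anek
\cite{DFK26} prove normalization for first-class levels without bounds. Our
construction applies to neither system, since it needs $\Fam_k:\U\,k$. Hou,
Angiuli and Mullanix \cite{HAM23} admit hierarchies that are not well-founded.
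By $\Omega$, a predecessor operation on such a hierarchy cannot be combined
with bounded products.

For sized types it is known that recursion on sizes must not be unfolded freely
under size binders \cite{AP16}. There, recursion is a primitive whose reduction
can be restricted. For universe levels no such primitive is involved, so a
restriction would have to affect $\beta$-reduction or the formation of bounded
products.

We leave three questions open.
\begin{enumerate}
\item Is normalization restored if bounded products are only placed in
  universes whose level is a constant?
\item Is induction on levels also derivable for large motives
  $A:\Lt\,c\to\U\,c$? (We use $A\,k:\U\,k$ to form $P$ and $Q$.)
\item Can one define a recursor with
  $\trec\;m\equiv f\;m\;(\lamL jm \trec\;j)$? (Collapsing the hierarchy would
  turn it into a fixed-point combinator for $\mathsf{Type}:\mathsf{Type}$,
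  where only looping combinators are known \cite{CH94,Coq23}.)
\end{enumerate}

\end{document}
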